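\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz-cd}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hol}{\mathrm{Holink}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Map}{C^0_P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{An elementary proof of the stratified Whitehead theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douteau showed that stratified homotopy groups detect the stratified homotopy equivalences between PL pseudomanifolds. His proof rests on a model category of filtered simplicial sets and on Lurie's theorem about exit paths. This note gives a short proof that needs neither. Tietze's theorem, applied in a cone chart, yields a homotopy extension property for maps into a pseudomanifold, and an induction over skeleta does the rest. An example in the plane shows that the extension property cannot be dispensed with.
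\end{abstract}
\maketitle

\section{Stratified spaces}

\begin{defin}
Give a poset $P$ the topology whose closed sets are the downward closed subsets. A \emph{space stratified over $P$} is a space $X$ with a continuous map $\varphi_X\colon X\to P$. Its \emph{strata} are the fibres $X_p$. A continuous map $f\colon X\to Y$ between two such spaces is \emph{stratified} if $\varphi_Y f=\varphi_X$. We write $\Map(X,Y)$ for the space of stratified maps, with the compact-open topology.

Put $I=[0,1]$. A \emph{stratified homotopy} is a homotopy $X\times I\to Y$ through stratified maps, and $[X,Y]_P$ is the set of stratified homotopy classes. A \emph{stratified homotopy equivalence} is a stratified map that is invertible up to stratified homotopy.
\end{defin}

\begin{defin}[{see \cite[Chapter 2]{Fri20}}]\label{Pseudomanifold}
For a compact space $L$, the open cone $cL$ is obtained from $[0,\infty)\times L$ by collapsing $\{0\}\times L$ to a vertex, and $c\emptyset$ is a point. We write points of $cL$ as $[r,l]$ and call $r$ the \emph{radius}. Since $L$ is compact, the sets $\{r<\varepsilon\}$ form a basis of neighbourhoods of the vertex.

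A \emph{pseudomanifold} of dimension $n\geq -1$ is a Hausdorff space with a filtration by closed subsets $\emptyset=X^{-1}\subseteq\dots\subseteq X^n=X$, such that $X\setminus X^{n-1}$ is dense if $n\geq 0$, and each point of $X^k\setminus X^{k-1}$ has an open neighbourhood
\[
U\cong\R^k\times cL,
\]
where $L$ is a compact pseudomanifold of dimension $n-k-1$. Here $U\cap X^j$ is empty for $j<k$ and corresponds to $\R^k\times c(L^{j-k-1})$ for $j\geq k$. We call $U$ a \emph{chart}. The space $X$ is stratified over the poset $P_X$ of connected components of the sets $X^k\setminus X^{k-1}$, in which $S\leq S'$ means $S\subseteq\overline{S'}$.

A \emph{PL pseudomanifold} has a locally finite, finite-dimensional triangulation in which every $X^k$ is a subcomplex. This is all that we use of the PL structure.
\end{defin}

\begin{defin}
A \emph{filtered complex} is a simplicial complex whose vertices carry labels in $P$, in such a way that any two labels on the same simplex are comparable. We identify it with its realization, which is stratified by sending a point to the largest label of a vertex at which its barycentric coordinate is nonzero.

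For a chain $J=\{p_0<\dots<p_m\}$ in $P$, let $\Delta^J$ be the simplex with vertices labelled $p_0,\dots,p_m$. These simplices form a filtered complex, the nerve $N(P)$.
\end{defin}

\begin{prop}\label{Triangulation}
A PL pseudomanifold $X$ is a locally finite, finite-dimensional filtered complex over $P_X$. This complex contains a copy of $\Delta^J$ for every chain $J$ in $P_X$.
\end{prop}

\begin{proof}
Triangulate $X$ as in Definition \ref{Pseudomanifold}. The interior of a simplex $\sigma$ is connected and lies in some $X^k\setminus X^{k-1}$, so it lies in a single stratum $p(\sigma)$. By continuity of $\varphi_X$, an inclusion $\sigma\subseteq\tau$ gives $p(\sigma)\leq p(\tau)$. Pass to the barycentric subdivision, and label the barycentre of $\sigma$ by $p(\sigma)$. The open simplex given by a flag $\sigma_0\subsetneq\dots\subsetneq\sigma_m$ lies in the interior of $\sigma_m$, so these labels recover $\varphi_X$.

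Suppose $p(\sigma)<q$. The interior of $\sigma$ then lies in $\overline{X_q}$, so the open star of $\sigma$ meets $X_q$. Hence $p(\tau)=q$ for some $\tau\supsetneq\sigma$. Starting from any $\sigma_0$ with $p(\sigma_0)=\min J$ and repeating this step, we get a flag labelled by $J$.
\end{proof}

\begin{defin}[{\cite{Dou19}}]
The \emph{homotopy links} of a stratified space $X$ are the spaces
\[
\Hol_J(X)=\Map(\Delta^J,X).
\]
A \emph{pointing} of $X$ is a stratified map $\phi\colon V\to X$ defined on a subcomplex $V\subseteq N(P)$. For $n\geq 0$, the \emph{stratified homotopy group} $s\pi_n(X,\phi)$ is the diagram, indexed by the chains of $P$, whose value at $J$ is $\pi_n(\Hol_J(X),\phi|_{\Delta^J})$ if $\Delta^J\subseteq V$, and is trivial otherwise. Its arrows come from restriction to faces.
\end{defin}

\begin{remark}\label{Classical}
We use two facts from ordinary topology. The first is the exponential law: if $K$ is locally compact Hausdorff, a map $S\to\Map(K,X)$ is continuous exactly when its adjoint $S\times K\to X$ is. In particular $\pi_0\Map(K,X)=[K,X]_P$.

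The second is the gluing lemma for pullbacks (see \cite[\S 13.3]{Hir03}). Consider a commutative diagram of spaces
\[
\begin{tikzcd}
B\arrow{r}\arrow{d}&D\arrow{d}&E\arrow{l}\arrow{d}\\
B'\arrow{r}&D'&E'\arrow{l}
\end{tikzcd}
\]
in which $E\to D$ and $E'\to D'$ are Serre fibrations and the vertical maps are weak equivalences. Then $B\times_DE\to B'\times_{D'}E'$ is a weak equivalence. As usual, a weak equivalence is a map that is bijective on $\pi_0$ and on every $\pi_n$ at every base point.
\end{remark}

\section{The stratified Whitehead theorem}

\begin{theo}[{Douteau \cite[Théorème 2.1]{Dou19}}]\label{Whitehead}
For a stratified map $f\colon X\to Y$ between PL pseudomanifolds, the following are equivalent.
\begin{enumerate}
\item The map $f$ is a stratified homotopy equivalence.
\item The map $s\pi_n(X,\phi)\to s\pi_n(Y,f\phi)$ is an isomorphism for each $n\geq0$ and each pointing $\phi$ of $X$.
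\end{enumerate}
\end{theo}

We keep the standing convention of \cite[Remarque 1.4]{Dou19}: the map $f$ identifies $P_X$ with $P_Y$, and we call this poset $P$. It may be infinite, and $X$ and $Y$ need not be compact. The proof consists of three lemmas about the following property.

\begin{defin}\label{Extension}
Let $Z$ be a compact metric space and $A\subseteq Z$ a closed subset. A \emph{partial homotopy} on $(Z,A)$, with values in a stratified space $X$, is a continuous map
\[
H\colon (Z\times\{0\})\cup(A\times I)\to X
\]
such that the stratum of $H(z,t)$ does not depend on $t$. We say that $X$ has the \emph{extension property} if every partial homotopy, on every such pair $(Z,A)$, extends to one on $(Z,Z)$.
\end{defin}

\begin{lemma}\label{Cone}
If a compact stratified space $L$ has the extension property, then so does $\R^k\times cL$. Here the strata are $\R^k\times\{\text{vertex}\}$ and the sets $\R^k\times(0,\infty)\times L_p$.
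\end{lemma}

\begin{proof}
Let $(v,h)$ be a partial homotopy on $(Z,A)$, with domain $T$. The coordinate $v\colon T\to\R^k$ has no effect on the stratum, and extends to $Z\times I$ by Tietze's theorem. Let $\rho\colon T\to[0,\infty)$ be the radius of $h$, and consider the open set
\[
W=\{z\in Z\mid\rho(z,0)>0\}.
\]
As the stratum does not depend on $t$, we have $\rho(z,t)>0$ exactly when $z\in W$. At these points $h=[\rho,\lambda]$ for a continuous map $\lambda\colon T\cap(W\times I)\to L$. We extend $\rho$ and $\lambda$ separately.

Extend $\rho$ by zero to the closed set $C=T\cup((Z\setminus W)\times I)$, and then by Tietze's theorem to a map $\rho'\colon Z\times I\to[0,\infty)$. The function
\[
\widetilde\rho=\rho'+\operatorname{dist}(-,C)
\]
extends $\rho$, and its zero set is exactly $(Z\setminus W)\times I$.

For $\lambda$, use the compact sets $W_0=\emptyset$ and $W_j=\{z\mid\rho(z,0)\geq1/j\}$, $j\geq 1$. An extension over $W_{j-1}\times I$, together with $\lambda$, forms a partial homotopy in $L$ on the pair $(W_j,\,W_{j-1}\cup(A\cap W_j))$. By hypothesis it extends over $W_j\times I$. The interiors of the $W_j$ cover $W$, so induction on $j$ gives a continuous extension $\widetilde\lambda\colon W\times I\to L$ whose stratum does not depend on $t$.

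Let $\widetilde h$ be $[\widetilde\rho,\widetilde\lambda]$ on $W\times I$ and the vertex elsewhere. It is continuous on the open set $W\times I$. It is continuous at the other points because its radius $\widetilde\rho$ is continuous and vanishes there. It extends $h$, and its stratum does not depend on $t$.
\end{proof}

\begin{lemma}\label{Local}
If a stratified space $X$ is covered by open subsets with the extension property, then $X$ has the extension property.
\end{lemma}

\begin{proof}
Let $H$ be a partial homotopy on $(Z,A)$. By Lebesgue's lemma, there are closed sets $A_1,\dots,A_m$ with union $A$, and a subdivision $0=t_0<\dots<t_\ell=1$, such that each $H(A_i\times[t_{j-1},t_j])$ lies in a member of the cover. We can treat the time intervals one after another, taking the end of each extension as the initial map of the next. So we may assume that $H(A_i\times I)$ lies in a member $U_i$ of the cover.

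We enlarge $A$ in $m$ steps. Suppose that, before step $i$, we have extended $H$ to a partial homotopy on $(Z,B)$ with $B\supseteq A$ closed. The set $H^{-1}(X\setminus U_i)$ is compact, and its projection to $Z$ misses $A_i$. Choose a closed neighbourhood $N$ of $A_i$ that also misses this projection. Then $H$ restricts to a partial homotopy on $(N,N\cap B)$ with values in $U_i$, which extends over $N\times I$. Pasting this extension to $H$ gives a partial homotopy on $(Z,B\cup N)$.

After step $m$ we have a partial homotopy $H$ on $(Z,B)$, where $B$ is a neighbourhood of $A$. Choose a continuous $u\colon Z\to I$ equal to $1$ on $A$ and to $0$ outside $B$. Then $(z,t)\mapsto H(z,u(z)t)$ is defined on all of $Z\times I$, and is the required extension.
\end{proof}

\begin{lemma}\label{Skeleta}
Let $f\colon X\to Y$ be a stratified map between spaces with the extension property. Suppose that $\Hol_J(X)\to\Hol_J(Y)$ is a weak equivalence for every chain $J$. Then
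\[
f_*\colon\Map(K,X)\to\Map(K,Y)
\]
is a weak equivalence for every locally finite, finite-dimensional filtered complex $K$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is a simplex, and let $J$ be its set of labels. Choose one vertex with each label. The chosen vertices span a face $\Delta^J$, and sending each vertex to the chosen one with the same label defines a linear retraction $K\to\Delta^J$. The straight-line homotopy from the identity to this retraction preserves the total barycentric weight of each label, so it is stratified. Restriction is therefore a homotopy equivalence $\Map(K,X)\to\Hol_J(X)$, natural in $X$. This proves the lemma for simplices.

In general we argue by induction on $n=\dim K$, starting from $K=\emptyset$. Let $K'$ be the $(n-1)$-skeleton, and let $\sigma$ range over the $n$-simplices. Together they form a locally finite closed cover of $K$, so by the exponential law the square
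\[
\begin{tikzcd}
\Map(K,X)\arrow{r}\arrow{d}&\prod_\sigma\Map(\sigma,X)\arrow{d}\\
\Map(K',X)\arrow{r}&\prod_\sigma\Map(\partial\sigma,X)
\end{tikzcd}
\]
is a pullback of spaces. Each factor of the right-hand map is a Serre fibration. Indeed, a homotopy lifting problem for a disc $D^d$ is adjoint to a partial homotopy on $(D^d\times\sigma,D^d\times\partial\sigma)$, and an extension of it is adjoint to a lift. So the right-hand map is a Serre fibration. The same holds for $Y$.

Now $f_*$ is a weak equivalence for each $\sigma$ by the first paragraph, and for $K'$ and each $\partial\sigma$ by induction. Products of weak equivalences are weak equivalences, so the gluing lemma of Remark \ref{Classical} gives the result for $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Whitehead}]
A stratified homotopy equivalence induces a homotopy equivalence on each homotopy link, so (1) implies (2).

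For the converse, we first note that every pseudomanifold has the extension property. This is vacuous in dimension $-1$. In higher dimensions, each model $\R^k\times cL$ has the property by induction and Lemma \ref{Cone}. Charts respect the filtrations, so a path in a chart stays in one stratum of the pseudomanifold exactly when it stays in one stratum of the model. Thus the charts have the property, and Lemma \ref{Local} applies.

Now assume (2), and fix a chain $J$. The space $\Hol_J(X)$ is nonempty by Proposition \ref{Triangulation}, and each of its points is a pointing with $V=\Delta^J$. Hence $\Hol_J(X)\to\Hol_J(Y)$ is a weak equivalence. By Proposition \ref{Triangulation} we may take $K=Y$ and $K=X$ in Lemma \ref{Skeleta}. On $\pi_0$, this shows that composition with $f$ gives bijections
\[
[Y,X]_P\to[Y,Y]_P\qquad\text{and}\qquad[X,X]_P\to[X,Y]_P.
\]
The first provides a stratified map $g\colon Y\to X$ with $[fg]=[\Id_Y]$. Then $[fgf]=[f]$, and the second gives $[gf]=[\Id_X]$.
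\end{proof}

\begin{remark}
The proof in \cite{Dou19} has two substantial inputs. One is the fibrancy of the stratified singular simplicial set $\Sing_P(X)$, deduced from \cite[Theorem A.6.4]{Lur}. Lemmas \ref{Cone} and \ref{Local} take its place. The other is the model structure of \cite{Dou21}, with the description of its weak equivalences between fibrant objects. Lemma \ref{Skeleta} takes its place.

Whitehead theorems also come out of the work of Nand-Lal \cite{NL19}, Douteau and Waas \cite{DW21}, and Waas \cite{Waa24}. These routes again combine a model or semi-model structure with a fibrancy theorem. Earlier, Miller \cite[Theorem 6.3]{Mil13} had obtained a criterion in terms of strata and pairwise homotopy links, within Quinn's theory of homotopically stratified spaces. His criterion is neither used nor reproved here.

The closest argument in outline is that of Klang and Yeakel \cite{KY21} for isovariant maps of smooth $G$-manifolds. Like Lemma \ref{Skeleta}, it works directly with cells and lifting properties. They obtain the lifting properties by adapting the fibrancy argument of Douteau and Lurie.
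\end{remark}

\begin{remark}
For stratified maps defined on pairs of filtered complexes, the extension property amounts to the fibrancy of $\Sing_P(X)$ in the sense of \cite{Dou21}, so that case was known for pseudomanifolds. The simplification comes from asking for it on all compact metric pairs. The induction can then be applied to sets such as $W_j$ and $N$, which need not be polyhedra, and no horn has to be subdivided or filled.

The devices in Lemma \ref{Local} are classical. The lemma is modelled on Hanner's theorem that being an absolute neighbourhood retract is a local property \cite{Han51}, and its last step is the usual one in the proof of Borsuk's homotopy extension theorem \cite{Bor37}. Homotopies from an unstratified space whose tracks each stay in one stratum appear in the work of Hughes \cite{Hug99}.
\end{remark}

\section{Example}

A triangulation alone is not enough for Theorem \ref{Whitehead}. It is known that thickening a singular stratum can preserve the homotopy links up to weak equivalence while changing the stratified homotopy type (compare \cite[Example 2.21]{MW22}). Here is a small instance.

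\begin{defin}
For $a\in\{0,1\}$, let $E_a$ be the plane $\CC$ stratified over $\{0<1\}$, with lower stratum $\{|z|\leq a\}$. Let $f\colon E_1\to E_0$ send the closed unit disc to $0$, and any other point $z$ to $(|z|-1)z/|z|$.
\end{defin}

Both spaces are locally finite filtered complexes of dimension $2$, and $E_0$ is a PL pseudomanifold.

\begin{prop}
The map $f$ induces homotopy equivalences on all homotopy links, but it is not a stratified homotopy equivalence.
\end{prop}

\begin{proof}
On the lower strata $f$ collapses a disc to a point, and on the upper strata it is a homeomorphism. It remains to treat $J=\{0<1\}$. An element of $\Hol_J(E_a)$ is a path $\gamma(t)=(a+r(t))\,\theta(t)$, where $|\theta(t)|=1$, $r(0)=0$, and $r(t)>0$ for $t>0$. When $a=0$, the direction $\theta(0)$ is undefined and we read the product as $0$. The homotopy
\[
\gamma_s(t)=\bigl(a+(1-s)r(t)+st\,r(1)\bigr)\,\theta(\max(s,t))
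\]
is continuous in $(\gamma,s,t)$, and deforms $\gamma$ to the radial segment ending at $\gamma(1)$. So evaluation at $1$ is a homotopy equivalence from $\Hol_J(E_a)$ to the upper stratum. It commutes with $f$, which proves the first claim.

Let $g\colon E_0\to E_1$ be any stratified map. We have $|g|>1$ away from the origin, so $|g|\geq1$ on all of $\CC$. Hence the restriction of $g$ to the unit circle has winding number $0$ about the origin. Since $f$ preserves arguments on the upper stratum, the same is true of $fg$. Therefore $fg$ is not stratified homotopic to the identity.
\end{proof}

If $E_1$ had the extension property, Lemma \ref{Skeleta} would produce an inverse to $f$, as in the proof of Theorem \ref{Whitehead}. So $E_1$ does not have it, and that hypothesis cannot be removed from the lemma.

\end{document}
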